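# Asymptotically flat, spherical black holes with self-interacting Proca hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-interacting scalar, Dirac and Proca stars share many properties. One of these has been stated to be that none admits a horizon at its centre, whatever the potential. We show that this depends on the spin. For spin 0 and 1/2 and non-zero frequency, the statement holds for every potential. For spin 1 and an analytic potential, static spherical hairy black holes exist if and only if the potential has a critical point at a timelike value of the field. With a repulsive quartic interaction there are infinitely many of them for every mass, every frequency below the field mass, and every value of Newton's constant. They have continuous curvature and obey the null energy condition. For analytic potentials, their radial field component has an unavoidable square-root cusp at one radius. For a suitable smooth potential, the solutions are smooth everywhere.

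## 1 Introduction and motivation

### 1.1 General remarks

Many gravitating solitons, such as Skyrmions and magnetic monopoles, survive the insertion of a small horizon [2]. Solitons carrying a global $U(1)$ charge are usually thought to behave differently. Bekenstein excluded static hair of a free Proca field [3], and Herdeiro, Radu and Rúnarsson extended this, in spherical symmetry, to a harmonic time dependence [4]. Related results exist for scalar fields [5], for linear Dirac fields [6], and for a nonlinear Dirac field on a fixed Schwarzschild background [7].

Herdeiro and Radu [1] compared the self-interacting models of spin $s=0,1/2,1$ and found several spin-independent patterns. Most of them are numerical. The absence of black hole counterparts, however, is asserted as a theorem, and Appendix B of [1] states it for an arbitrary Proca potential.

That proof sets the derivative of the potential at the horizon equal to its vacuum value. This presumes that the norm of the field vanishes there, whereas regularity only makes it finite. We show that the omitted case occurs, and we determine for which potentials.

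Known ways of giving a black hole Proca hair use rotation [4], derivative couplings [8], resonance with a gauge field [9], or a vector field that does not decay at infinity [10]. None of these is needed here. The configuration we use at the horizon is a vector version of the ghost condensate of [11], and constant-norm vectors on black holes are also familiar from bumblebee models [12]. The new step is to join such a region to a decaying massive field, with full backreaction. To our knowledge, this gives the first static, spherical, asymptotically flat black holes with decaying hair of a single, minimally coupled Proca field.

Section 2 gives the framework and the statements, and Section 3 proves the no-hair results. The hairy solutions are constructed in Sections 4 and 5. Their smoothness is discussed in Section 6. No numerical input is used.

### 1.2 Conventions

We follow [1], with signature $+2$ and $c=\hbar=1$. The potential $U(\psi^2)$ is a smooth function on $\mathbb R$ with $U(0)=0$, and $\dot U=dU/d\psi^2$. For the Proca field we write

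$$X=\psi^2=\bar{\mathcal A}_\alpha\mathcal A^\alpha,\qquad K(X)=2\dot U,\qquad K_X=dK/dX,\qquad K(0)=\mu^2>0 .$$

A prime denotes a derivative with respect to the tortoise coordinate $x$ defined below. The letter $C$ stands for positive constants.

## 2 The general framework

### 2.1 The action and field equations

The action is

$$S=\frac1{4\pi}\int d^4x\sqrt{-g}\left[\frac{\mathcal R}{4G}-L_{(s)}\right],\qquad L_{(1)}=\frac14\mathcal F_{\alpha\beta}\bar{\mathcal F}^{\alpha\beta}+U(X),$$

where $\mathcal F=d\mathcal A$. The Lagrangians $L_{(0)}$ and $L_{(1/2)}$ are those of [1], with a general potential. The Einstein and Proca equations are

$$G_{\alpha\beta}=2G\,T_{\alpha\beta},\qquad \nabla_\alpha\mathcal F^{\alpha\beta}=K\mathcal A^\beta .$$

### 2.2 The Ansätze and explicit equations

The metric is

$$ds^2=-N\sigma^2dt^2+\frac{dr^2}{N}+r^2d\Omega^2=n^2(-dt^2+dx^2)+r^2d\Omega^2,$$

with $N=1-2m(r)/r$, $n^2=N\sigma^2$ and $dx=dr/(N\sigma)$. In terms of the energy density $\rho$ and the radial pressure $p$,

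$$\frac{dm}{dr}=Gr^2\rho,\qquad \left(\frac1\sigma\right)'=-Gr(\rho+p).\tag{1}$$

**Scalar.** For $\Phi=\phi(r)e^{-iwt}$ one has $\psi^2=\phi^2$ and

$$(r^2\phi')'=-r^2(w^2-n^2\dot U)\phi,\qquad \rho=\frac{\phi'^2+w^2\phi^2}{n^2}+U.\tag{2}$$

**Dirac.** The two-spinor Ansatz of [1] has real radial functions $f,g$, and $\psi^2=4(g^2-f^2)$. With $(\hat f,\hat g)=r\sqrt n\,(f,g)$, the effective action given there yields

$$\hat f'=w\hat g-n\Big(\frac{\hat f}{r}+\dot U\hat g\Big),\qquad \hat g'=-w\hat f+n\Big(\frac{\hat g}{r}-\dot U\hat f\Big),$$

$$\rho=\frac{8w(\hat f^2+\hat g^2)}{r^2n^2}+2(U-\psi^2\dot U).\tag{3}$$

**Proca.** We take

$$\mathcal A=(F\,dt+iH\,dr)\,e^{-iwt}=(F\,dt+iY\,dx)\,e^{-iwt},\qquad Y=N\sigma H.$$

The functions $F,H$ may be complex; in [1] they are real. Put $a=F/n$ and $b=Y/n$, so that $X=|b|^2-|a|^2$. With $E$ the electric field, the equations are

$$F'=wY-n^2E,\qquad (r^2E)'=-r^2KF,\qquad wE=KY.\tag{4}$$

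The energy density and the radial and tangential pressures are

$$\rho=\tfrac12|E|^2+U+K|a|^2,\qquad p=-\tfrac12|E|^2-U+K|b|^2,\qquad p_\perp=\tfrac12|E|^2-U.\tag{5}$$

The $tx$ Einstein equation requires

$$K\,\mathrm{Im}(\bar FY)=0.\tag{6}$$

### 2.3 The boundary conditions and the results

No derivative of $H$ appears in these equations. A classical solution therefore needs $H$ to be continuous and the other unknowns to be $C^1$. We call such a solution on $r>r_H>0$, with $N,\sigma>0$, a *black hole* if:

- $N/(r-r_H)$ and $\sigma$ have finite positive limits at $r_H$;
- $\psi^2$ has a finite limit at $r_H$, and $\rho$ is bounded there;
- as $r\to\infty$, the matter functions vanish, $\sigma\to1$ and $m\to M$.

These are the conditions of [1]. The black hole is *hairy* if the matter field is not identically zero.

**Theorem 1.** *Let $U$ be arbitrary.*

*(a) For $w>0$ there are no hairy black holes of spin $0$ or $1/2$.*

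*(b) For $w>0$, a hairy black hole of spin 1 has a core $r_H<r\le r_0$ in which $K=0$, $\mathcal F=0$ and the metric is Schwarzschild–(anti-)de Sitter. At the outer edge of the core, $H(r_0)=0$ and $X(r_0)<0$.*

*(c) If $K$ has no negative zero, there are no hairy black holes of spin 1 for any $w\ge0$.*

For the converse, suppose $K$ has a negative zero, and let $X_0=-a_0^2$, $a_0>0$, be the largest one. Then $K>0$ on $(X_0,0]$ and $U_0=U(X_0)<0$. We assume:

**(U)** The function $\gamma=K/K_X$ is defined just to the right of $X_0$ and extends smoothly to $X_0$, with $\gamma(X_0)=0$.

This holds for every real-analytic potential.

**Theorem 2.** *Under (U) there is a number $\epsilon_U\in(0,\infty]$, depending only on $U$, with the following property. For all $G>0$, $M>0$ and $0\le w<\mu$ with $4Mw<\epsilon_U$, there are infinitely many black holes with Proca hair, mass $M$ and frequency $w$. If $K_X\ge0$ on $[X_0,\infty)$, one can take $\epsilon_U=\infty$.*

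*These solutions have continuous curvature and obey the null energy condition. The field $\mathcal A$ decays exponentially and extends smoothly through the future horizon. Moreover:*

- *For $w=0$ the field is real, and the solutions form a continuous family.*
- *For $w>0$ there is a solution for every large integer $j$, with*

$$\ln(r_0-r_H)\sim-\frac{\pi j}{2Mw}\qquad(j\to\infty).\tag{7}$$

*For $w>0$, each of these spacetimes is also a hairy black hole with real $F,H$, that is, within the Ansatz of [1].*

**Corollary.** *Let $U$ be real-analytic, $G>0$ and $0\le w<\mu$. Black holes with Proca hair of frequency $w$ exist if and only if $U$ has a critical point at some $X<0$.*

**Theorem 3.** *Let $w>0$ and $s=1$.*

*(a) If the zeros of $K$ are isolated, no hairy black hole has $H\in C^\infty$. Unless the core has a positive cosmological constant, $|H|\sim C\sqrt{r_0-r}$ as $r\uparrow r_0$.*

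*(b) There is a $C^\infty$ potential with $C^\infty$ hairy black holes for all $G>0$, $M>0$ and $0<w<\mu$.*

Thus the statement of [1] is true for smooth fields and analytic potentials. It fails for an arbitrary potential, even for smooth fields.

## 3 No hair results

The horizon lies at $x=-\infty$, where $n$ decays exponentially and $r'=n^2/\sigma$. We use the following consequence of Grönwall's inequality several times:

$$|I'|\le h\,|I|,\quad h\in L^1(-\infty,x_1),\quad I(-\infty)=0\quad\Longrightarrow\quad I\equiv0\ \text{ on }(-\infty,x_1].\tag{8}$$

### 3.1 Scalar and Dirac cases

In the scalar case take $I=\phi'^2+w^2\phi^2$. In the Dirac case take $I=\hat f^2+\hat g^2$.

Since $\rho$ and $\psi^2$ are bounded, (2) and (3) give $I=O(n^2)$. The field equations give $|I'|\le CnI$. By (8) the field vanishes near the horizon, and hence everywhere by uniqueness for ordinary differential equations. This proves Theorem 1(a).

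### 3.2 Proca case, $w>0$

From (4), $|E|^2=n^2K^2|b|^2/w^2$. Therefore

$$\rho-U=K|a|^2\Big(1+\frac{n^2K}{2w^2}\Big)+\frac{n^2K^2X}{2w^2}.$$

It follows that $K|a|^2$ is bounded near the horizon, and so is $K|b|^2=K|a|^2+KX$. In particular $E\to0$. Let $X_H$ be the horizon value of $X$.

**Case $K(X_H)\neq0$.** Here $a$ and $b$ are bounded, and $\rho+p=K(|a|^2+|b|^2)$ has a fixed sign near the horizon. Since $1/\sigma$ has a finite limit, (1) shows that $|a|^2+|b|^2$ is integrable in $x$. So $X$ is integrable, and $X_H=0$.

Set $I=|F|^2+w^2|E|^2/\mu^4$, which is $O(n^2)$. Equations (4) give $|I'|\le C(|X|+n^2)I$. By (8), $F=Y=0$ near the horizon.

The set where $F=Y=0$ is closed. It is also open, because near such a point $K\ne0$ and (4) is a linear homogeneous system for $(F,E)$ with continuous coefficients. Hence $\mathcal A\equiv0$.

**Case $K(X_H)=0$.** Now $X_H\ne0$. Define $J=r^2\,\mathrm{Re}(\bar FE)$. From (4),

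$$J=\frac{r^2n^2K}{w}\,\mathrm{Re}(\bar ab),\qquad J'=r^2n^2K\Big(X-\frac{n^2K|b|^2}{w^2}\Big).\tag{9}$$

Thus $J$ vanishes at the horizon and at every zero of $K$. Choose $x_1$ so negative that, on $(-\infty,x_1]$, the last bracket has the sign of $X_H$ and $n^2|K|<w^2$. There $J$ is strictly monotone on each interval on which $K\neq0$.

Suppose that $K$ has no zero on $(-\infty,x_1]$. Then $KJ$ has the sign of $X_H$, and (4) gives

$$(r^4|E|^2)'=-2r^2KJ,\qquad (|F|^2)'=\frac{2J}{r^2}\Big(\frac{w^2}{K}-n^2\Big).$$

- If $X_H>0$, then $r^4|E|^2$ decreases from its horizon value zero, which is impossible.
- If $X_H<0$, then $|F|$ is strictly decreasing, so it is bounded away from zero near the horizon. The same holds for $|Y|^2=|F|^2+n^2X$. By (6), $|J|=r^2|K||F||Y|/w\ge C|K|$. Then (9) gives $|J'|\le Cn^2|J|$, and (8) gives $J\equiv0$, a contradiction.

So $K$ vanishes at some $x_2\le x_1$. It then vanishes on all of $(-\infty,x_2]$, since otherwise $J$ would be strictly monotone between two of its zeros, counting the one at the horizon.

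Let $(-\infty,x_0]$ be the maximal interval on which $K=0$. Its endpoint is finite, because $K\to\mu^2$ at infinity. On this interval $E=0$ and $U$ is constant. Hence $T_{\alpha\beta}=-Ug_{\alpha\beta}$, and the metric is Schwarzschild–(anti-)de Sitter.

Wherever $Y\ne0$, equations (4) imply

$$(r^2E)'=-\frac{wF}{Y}\,r^2E.\tag{10}$$

If $Y(x_0)\neq0$, this forces $E=0$, and so $K=0$, slightly beyond $x_0$. That contradicts maximality. Thus $Y(x_0)=0$ and $X(x_0)=-|a|^2\le 0$. Since $K(0)\neq0$, we have $X(x_0)<0$. This proves (b), and also (c) for $w>0$.

### 3.3 Proca case, $w=0$

Assume that $K$ has no negative zero. At a point where $K=0$ we have $X>0$, so $Y\ne0$ nearby. The equation $KY=0$ then gives $K=0$ nearby. The zero set of $K$ is thus open and closed, and it is empty because $K\to\mu^2$ at infinity. Hence $K>0$ and $Y=0$.

The rest is Bekenstein's argument [3]. The horizon conditions give $F=O(n)$ and $E=O(1)$, so $J(-\infty)=0$. Also

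$$J'=-r^2n^2(K|a|^2+|E|^2)\le0,\qquad (|F|^2)'=-2n^2J/r^2\ge0 .$$

Since $F$ vanishes at infinity, $F\equiv0$. This completes the proof of Theorem 1. ∎

## 4 The near-horizon limit

From now until the end of Section 5 we assume (U). We first construct the solution outside the core, where $F$ and $Y$ are real and $K>0$.

A weak standing wave outside a black hole is blueshifted towards the horizon, so it becomes nonlinear in a thin layer. If its phase is right, it reaches $X=X_0$ with $Y=0$ and can be continued by a core. The phase winds without bound as the amplitude decreases, so this happens infinitely often.

### 4.1 The equations as a dynamical system

Let $v=1/\sigma$ and $k=n'/n$, so that $N=n^2v^2$. Equations (1) are equivalent to

$$v'=-GrK(a^2+b^2),\qquad n^2v^2+2rkv=1+2Gr^2p .\tag{11}$$

The Proca equations imply

$$p'=-kK(a^2+b^2)+\frac{2r'}{r}(E^2-Kb^2).$$

Differentiate the second relation in (11) and use this identity. For $k,v>0$, the first relation becomes equivalent to the last of the equations

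$$r'=n^2v,\qquad n'=kn,\qquad k'=n^2\Big[G(2E^2-KX)-\frac{1-n^2v^2}{r^2}\Big].\tag{12}$$

The last equation is also the angular Einstein equation. We take $\mathbf q=(r,n,k)$ as the metric variables and determine $v$ from the second relation in (11). Its positive root is smooth, also at $n=0$, when $k>0$ and $1+2Gr^2p>0$.

For $w>0$ we have $E=nKb/w$, and (4) becomes

$$a'=-ka+\Big(w-\frac{n^2K}{w}\Big)b,\qquad (Kb)'=-\Big(k+\frac{2r'}{r}\Big)Kb-wKa .\tag{13}$$

These equations can be solved for $(a',b')$ on the domain

$$\mathcal D=\{X>X_0,\ K>0,\ K+2K_Xb^2>0\}.$$

There, (12)–(13) is a smooth autonomous system.

On the invariant set $n=0$, both $r$ and $k$ are constant, for any $G$. The Schwarzschild horizon of mass $M$ corresponds to

$$\mathbf q_*=(2M,0,\kappa),\qquad \kappa=\frac1{4M}.$$

Near $a=b=0$, put $a=R\cos\theta$ and $b=-R\sin\theta$. For $\mathbf q$ near $\mathbf q_*$, (13) gives

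$$R'/R=-k+O(n^2+R^2),\qquad \theta'=w+O(n^2+R^2).\tag{14}$$

### 4.2 Solutions leaving the critical point

**Lemma 1.** *For each $\mathbf q_0$ near $\mathbf q_*$, system (12)–(13) has a solution that starts at a finite $x_0$ from $(\mathbf q,a,b)=(\mathbf q_0,a_0,0)$ and enters $\mathcal D$. It is $C^\infty$ up to $x_0$, satisfies $X'(x_0)>0$ and $b=O(\gamma)$, and depends in a $C^1$ way on $\mathbf q_0$.*

We call these *edge solutions*.

*Proof.* Put $\xi=X-X_0$, $b=\gamma c$ and $a=(b^2-X)^{1/2}$. From (13), $X'=Z$, where

$$Z=\frac{-2kX-4(r'/r)b^2-2(2w-n^2K/w)\,ab}{1+2\gamma c^2}.$$

At $\xi=0$ we have $Z=2ka_0^2>0$. Introduce a parameter $s$ by $d\xi/ds=\gamma$, extending $\gamma$ smoothly to $\xi<0$. The system becomes

$$\frac{d\xi}{ds}=\gamma,\qquad \frac{d\mathbf q}{ds}=\frac{\gamma\,\mathbf q'}{Z},\qquad \frac{dc}{ds}=-(1+\gamma_\xi)c-\frac{(k+2r'/r)\gamma c+wa}{Z}.$$

This vector field is smooth. It vanishes at the points

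$$\xi=0,\qquad c=-\frac{w}{2ka_0\,[1+\gamma_\xi(0)]}.$$

Its linearisation at such a point is triangular, with eigenvalues $\gamma_\xi(0)\ge0$, $0,0,0$ and $-1-\gamma_\xi(0)$. The eigenvector of the last one points along the $c$-axis.

We apply the centre-unstable manifold theorem [13]. For every finite $l\ge1$, it provides a neighbourhood of the equilibrium and a locally invariant $C^l$ hypersurface transverse to that eigenvector. The hypersurface contains every orbit that stays in the neighbourhood as $s\to-\infty$.

Here the hypersurface is a graph $c=c(\xi,\mathbf q)$. On it, the equations

$$d\mathbf q/d\xi=\mathbf q'/Z,\qquad dx/d\xi=1/Z$$

are regular, including at $\xi=0$. Solving them from $\xi=0$, $\mathbf q=\mathbf q_0$ gives the required family. Each of these orbits tends to an equilibrium as $s\to-\infty$. It therefore lies on the $C^l$ manifold of that equilibrium for every $l$, and so it is smooth up to $\xi=0$. ∎

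### 4.3 The Rindler layer

Let $\Gamma$ be the edge solution with $\mathbf q_0=\mathbf q_*$. It solves the planar system

$$a'=-\kappa a+wb,\qquad (Kb)'=-\kappa Kb-wKa .\tag{15}$$

After rescaling $x$, this depends only on $U$ and $\epsilon=w/\kappa=4Mw$. Along its solutions,

$$p=Kb^2-U,\qquad p'=-\kappa K(a^2+b^2).$$

**Lemma 2.** *There is $\epsilon_U\in(0,\infty]$ such that, for $\epsilon<\epsilon_U$, the orbit $\Gamma$ stays in $\mathcal D$ and tends to $a=b=0$. If $K_X\ge0$ on $[X_0,\infty)$, one can take $\epsilon_U=\infty$.*

*Proof.* For $\epsilon=0$ the orbit is $b=0$, $a=a_0e^{-\kappa(x-x_0)}$. It stays in $\mathcal D$ and enters a small disc about the origin. By (14), this disc can be chosen to be attracted to the origin for all $\epsilon\in[0,1]$. The proof of Lemma 1, applied to (15) with $\epsilon$ as an extra constant variable, shows that $\Gamma$ depends continuously on $\epsilon$. The first claim follows.

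Now let $K_X\ge0$ on $[X_0,\infty)$, so that $\mathcal D=\{X>X_0\}$. The pressure starts at $-U_0$ and decreases strictly. For $h<-U_0$, the set $\{X\ge X_0,\ p\le h\}$ is a compact subset of $\mathcal D$:

- For $X\le0$, the inequality $-U(X)\le h$ keeps $X$ away from $X_0$. Hence $K$ is bounded below, and $Kb^2\le h$ bounds $b$ and $a$.
- For $X\ge0$, convexity gives $U\le KX/2$. Hence $p\ge\mu^2b^2/2$, while $a^2\le b^2$.

So $\Gamma$ exists for all $x>x_0$. Since $p$ is a strict Lyapunov function, $\Gamma$ tends to the origin. ∎

Along $\Gamma$ the pressure decreases to zero. Thus $p>0$, and the system (12)–(13) is smooth near $\Gamma$.

Fix $\delta>0$ so small that $\Gamma$ crosses the circle $R=\delta$ exactly once. We also require, using (14), that

$$k\ge\kappa/2,\qquad -2\kappa\le R'/R\le-\kappa/2\tag{16}$$

whenever $0<R\le\delta$ and $\mathbf q$ lies in a small neighbourhood $\mathcal N$ of $\mathbf q_*$.

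**Lemma 3.** *After shrinking $\mathcal N$, there is a continuous function $\Theta$ on $\mathcal N$ such that each point $(\mathbf q,\ R=\delta,\ \theta=\Theta(\mathbf q))$ lies on an edge solution. Its initial value satisfies $\mathbf q_0\to\mathbf q_*$ as $\mathbf q\to\mathbf q_*$, and $n_0/n$ is bounded between positive constants.*

*Proof.* Edge solutions near $\Gamma$ cross $R=\delta$ transversally. The values of $\mathbf q$ and $\theta$ at the crossing are therefore $C^1$ functions of $\mathbf q_0$. By (12),

$$r=r_0+O(n_0^2),\qquad k=k_0+O(n_0^2),\qquad n=n_0\exp\!\int k\,dx .$$

The Jacobian of $\mathbf q_0\mapsto\mathbf q$ at $\mathbf q_*$ is thus diagonal and invertible. The inverse function theorem gives the result. ∎

## 5 Including the asymptotic region

Appendix A provides real, exponentially decaying solutions on $r\ge L$, with $m(\infty)=M$ and $\sigma(\infty)=1$. They depend continuously on a small amplitude $\varepsilon\ge0$, reduce to Schwarzschild at $\varepsilon=0$, and obey

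$$C^{-1}\varepsilon\le F(L),\,E(L)\le C\varepsilon .\tag{17}$$

We continue these solutions inwards.

### 5.1 Solutions with $w>0$

Fix $r_1$ slightly larger than $2M$. For small $\varepsilon>0$, continuous dependence shows that the solution extends to $r_1$. There $\mathbf q$ is close to its Schwarzschild value, and $0<R=O(\varepsilon)$. The angle $\theta(r_1)$ is continuous in $\varepsilon$. It is also bounded, because (17) fixes its quadrant at $L$ and $\theta'$ is bounded on $[r_1,L]$.

Continue inwards for as long as $R\le\delta$ and $\mathbf q\in\mathcal N$. By (16), $n$ decays exponentially. By (12), $r$ and $k$ then change only by $O(n(r_1)^2)$. So $\mathbf q$ stays in $\mathcal N$ if $r_1$ is close enough to $2M$.

Again by (16), $R$ grows and reaches $\delta$ transversally. This happens after a tortoise distance $\ell(\varepsilon)$, which tends to infinity as $\varepsilon\to0$.

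The values $\mathbf q(\varepsilon)$ and $\theta(\varepsilon)$ at this crossing are continuous in $\varepsilon$. Since $r_1$ may be taken arbitrarily close to $2M$, we have $\mathbf q(\varepsilon)\to\mathbf q_*$. The integral of $n^2+R^2$ over the interval is bounded. Hence (12) and (14) give

$$\theta(\varepsilon)=-w\ell+O(1),\qquad \ln n(\varepsilon)=-(\kappa+o(1))\,\ell .\tag{18}$$

The continuous function $\theta(\varepsilon)-\Theta(\mathbf q(\varepsilon))$ therefore tends to $-\infty$ as $\varepsilon\to0$. For every large integer $j$ it equals $-\pi j$ at some $\varepsilon_j$, and $\varepsilon_j\to0$.

The equations are invariant under $(a,b)\to(-a,-b)$. By Lemma 3, the solution with amplitude $\varepsilon_j$ is then an edge solution, up to sign. It is smooth on $r\ge r_0$, has $K>0$ for $r>r_0$, and satisfies

$$X=X_0,\qquad Y=E=0\qquad\text{at } r=r_0 .$$

As $j\to\infty$ we have $\mathbf q_0\to\mathbf q_*$, and (18) gives

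$$\ln n_0\sim-\pi\kappa j/w .\tag{19}$$

### 5.2 Solutions with $w=0$

Take $Y=0$, so that $X=-a^2$. The system is now regular also at $K=0$. By (4) and (17), $F$ and $E$ stay positive, and $F$ increases inwards, for as long as $a<a_0$.

Start again from $r_1$. While $a\le a_0$ and $(\mathbf q,E)$ stays near $(\mathbf q_*,0)$, the function $n$ decays exponentially and $|(r^2E)'|\le Cn$. Hence $E=O(\varepsilon+n(r_1))$, while $r$ and $k$ change by $O(n(r_1)^2)$. So $(\mathbf q,E)$ does stay near $(\mathbf q_*,0)$.

It follows that $a=F/n$ reaches $a_0$ at a finite $x_0$, for every small $\varepsilon>0$. At that point $(\mathbf q,E)\to(\mathbf q_*,0)$ as $\varepsilon\to0$.

### 5.3 The core

Let $F_0=a_0n_0$ and $Q_c=r_0^2E(r_0)$. Then $Q_c=0$ for $w>0$, and $Q_c>0$ for $w=0$. For $r\le r_0$, set

$$X=X_0,\qquad E=\frac{Q_c}{r^2},\qquad \sigma=\sigma(r_0),\qquad N=1-\frac{2m_c}{r}+\frac{GQ_c^2}{r^2}-\frac23GU_0r^2 ,$$

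where $m_c$ is fixed by continuity of $N$. This is a Reissner–Nordström–anti-de Sitter metric, and it solves the Einstein equations with $K=0$.

As $\varepsilon\to0$ we have $N(r_0)\to0$, while

$$\frac{dN}{dr}(r_0)\to\frac{1+8GM^2|U_0|}{2M}>0 .$$

So $N$ has a simple zero $r_H<r_0$, with $n<n_0$ on $[r_H,r_0)$. The width $r_0-r_H$ is comparable to $n_0^2$. Together with (19), this gives (7).

It remains to find a field of norm $X_0$ and electric field $E$ in the core, with $F=F_0$ and $Y=0$ at $r_0$.

**For $w>0$**, take

$$\mathcal A=F_0\,e^{-iw\tau}d\tau,\qquad \tau=t+\int_{x_0}^x\sqrt{1-n^2/n_0^2}\;dx .\tag{20}$$

This one-form is closed, and its norm is $-F_0^2/n_0^2=X_0$. The function $\tau-(t+x)$ has $r$-derivative

$$-\frac{\sigma}{n_0^2\big(1+\sqrt{1-n^2/n_0^2}\big)},$$

which is smooth at $r_H$. Since $t+x$ is the advanced time, $\mathcal A$ is smooth across the future horizon. As in the ghost condensate [11], $n_0\tau$ is the proper time of freely falling observers, here released from rest at $r_0$.

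To obtain real $F,H$ instead, solve

$$F'=wY,\qquad Y=-\sqrt{F^2-a_0^2n^2},\qquad F(x_0)=F_0 .\tag{21}$$

Replace the radicand by its positive part. Peano's theorem and the linear growth of the right-hand side give a solution on $(-\infty,x_0]$. It has $F\ge F_0$ and $n<n_0$, so the radicand is in fact positive for $x<x_0$. Again $\mathcal F=0$ and $X=X_0$. This version meets all the conditions of Section 2.3, although only (20) has smooth components at the horizon.

**For $w=0$**, take

$$\mathcal A=F\,dt+\sqrt{F^2-a_0^2n^2}\;dx,\qquad F=F_0+\sigma Q_c\Big(\frac1r-\frac1{r_0}\Big).$$

This field is real and has norm $X_0$. It is smooth across the future horizon, because

$$\mathcal A=F\,d(t+x)-\frac{a_0^2\,\sigma}{F+\sqrt{F^2-a_0^2n^2}}\,dr .$$

**Matching.** In every case $F,Y,E,m,\sigma$ are continuous at $r_0$. By (1) and (4), $F,E,m,\sigma$ are then $C^1$, and the equations hold at $r_0$ as well. By (11) and (12), $n$ and $r$ are $C^2$ functions of $x$. So the curvature is continuous, there is no surface layer, and the angular Einstein equation holds everywhere. Condition (6) holds because $F,Y$ are real wherever $K\neq0$.

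Finally, $K\ge0$ throughout, and (5) gives

$$\rho+p=K(|a|^2+|b|^2)\ge0,\qquad \rho+p_\perp=|E|^2+K|a|^2\ge0 .$$

This is the null energy condition. Theorem 2 is proved, and the Corollary follows from it and Theorem 1(c). ∎

## 6 Other aspects

### 6.1 The issue of smoothness

*Proof of Theorem 3(a).* Since the zeros of $K$ are isolated, $X$ equals a constant $X_e<0$ in the core. There

$$|Y|^2=|F|^2+X_e\,n^2,\qquad F'=wY,\qquad Y(x_0)=0 .\tag{22}$$

The left derivative of $|Y|^2$ at $x_0$ is $2X_en_0^2k_0$. If $k_0\ne0$, this gives the square-root cusp.

In the core, $N=1-2m_c/r-\Lambda r^2/3$ with $\Lambda=2GU(X_e)$. If $\Lambda\le0$, the presence of a horizon forces $m_c>0$, so $k_0>0$.

The remaining case is $k_0=0$ and $\Lambda>0$. Then $d^2N/dr^2=-2\Lambda$ at $r_0$, so $(n^2)''\neq0$ there. Suppose $H$ is smooth; the equations then make all the unknowns smooth. Differentiating (22) twice shows that $Y'(x_0)\ne0$. By (10), $u=r^2E$ satisfies

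$$|u'|\le \frac{C|u|}{x-x_0}$$

just outside the core. Thus $|u|(x-x_0)^{-C}$ is non-increasing. It tends to zero at $x_0$, because $u$ is smooth and vanishes in the core. So $u=0$, and hence $K=0$, slightly beyond $x_0$. This contradicts maximality. ∎

*Proof of Theorem 3(b).* Fix $X_0<0$ and take

$$K=\mu^2\exp\Big(\frac1{|X_0|}-\frac1{X-X_0}\Big)\quad (X>X_0),\qquad K=0\quad(X\le X_0).$$

Then $\gamma=\xi^2$ and $K_X\ge0$, so Theorem 2 applies for all $M$. By Lemma 1, the exterior solution is smooth up to $x_0$, with $Y=O((x-x_0)^2)$. The functions $K$, $E$ and $U-U_0$ vanish to infinite order at $x_0$. The glued metric is therefore $C^\infty$.

In the core, any field with $F'=wY$ and $X\le X_0$ now solves the equations. We construct a smooth one.

Extend $\eta=Y/F$ smoothly to $x<x_0$, and cut it off so that it vanishes near some $x_1<x_0$. On $[x_1,x_0]$ define $F$ and $Y$ by $F'=w\eta F$ and $Y=\eta F$. If $x_1$ is close to $x_0$, then, uniformly in the cut-off,

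$$F^2-Y^2=F_0^2\big[1+O(|x-x_0|^3)\big],\qquad n^2\le n_0^2\,(1-k_0|x-x_0|).$$

Hence $X\le X_0$ on this interval.

For $x<x_1$ use (20) or (21), with $x_0,n_0,F_0,a_0$ replaced by the values of $x,n,F,a$ at $x_1$. Multiply the square root by a smooth function with values in $[0,1]$, equal to $0$ near $x_1$ and to $1$ near the horizon. The result is smooth and satisfies $X\le X(x_1)\le X_0$. Near the horizon it has the same form as before. ∎

### 6.2 The sextic potential

For the potential used in [1],

$$U=\tfrac12\mu^2X-\lambda X^2+\nu X^3,\qquad K=\mu^2-4\lambda X+6\nu X^2 .$$

Theorems 1 and 2 then give the following, for any $G>0$ and $0\le w<\mu$.

| Couplings | Black holes with Proca hair |
|---|---|
| $\lambda\ge0$, $\nu\ge0$ | none |
| $\lambda<0$, $\nu\mu^2>\tfrac23\lambda^2$ | none |
| $\lambda<0$, $0\le\nu\mu^2\le\tfrac23\lambda^2$ | infinitely many for every $M$ |
| $\nu<0$ | infinitely many whenever $4Mw<\epsilon_U$ |

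The first row contains the $Q$-ball potentials of [1]. It includes those for which $K$ vanishes at a spacelike norm, a case that the argument given there does not cover. The third row contains the repulsive quartic model.

## 7 Further remarks. Conclusions

The absence of spherical hair is not a spin-independent property of self-interacting fields. For spin 0 and 1/2, the horizon blueshift makes the energy density of any oscillating field diverge. A vector field can avoid this by becoming locally a pure gradient at a critical point of its potential, where its energy-momentum tensor is that of a cosmological constant. By Theorem 1, this is the only possibility when $w>0$.

For $w>0$ the solutions carry a positive Noether charge, proportional to $w^{-1}\int r^2K|Y|^2dx$. As $j\to\infty$ they approach Schwarzschild on every region $r\ge r_1>2M$. Their Ricci scalar at the horizon nevertheless keeps the value $8GU_0\neq0$.

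These results have limits. For $w>0$ the energy density in the core is negative, and the field there is not unique. The equation for the longitudinal mode degenerates at $K=0$, and self-interacting Proca theories are known to lose hyperbolicity at large amplitude [14]. The sign $\lambda<0$ is also opposite to the one required by non-gravitational positivity bounds [15]. We make no claim of stability or dynamical formation. Indeed, Theorem 1 shows that a black hole has no hair if $K\neq0$ everywhere outside it. The soliton branches computed in [1] are unaffected.

Two questions are left open. One is whether the restriction $4Mw<\epsilon_U$ is needed for non-convex potentials. The other is which potentials admit smooth hair at $w=0$.

## Appendix A. The far field

Let $0\le w<\mu$ and $\chi=\sqrt{\mu^2-w^2}$. For small real $F,E$, the implicit function theorem applied to

$$n^2X=\frac{w^2E^2}{K(X)^2}-F^2$$

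determines $X$ smoothly, and $Y=wE/K$. With $y=(rF,rE)^T$, equations (1) and (4) take the form

$$\frac{dy}{dr}=(D+B)y,\qquad \frac{d(m,\sigma)}{dr}=P,\qquad D=\begin{pmatrix}0&w^2/\mu^2-1\\-\mu^2&0\end{pmatrix}.$$

Here $B$ and $P$ are smooth functions of $(y,m,\sigma,1/r)$, with

$$B=O(r^{-1}+|\sigma-1|+|y|^2),\qquad P=O(|y|^2).$$

The matrix $D$ has eigenvalues $\pm\chi$, with spectral projections $\Pi_\pm$. The eigenvector for $-\chi$ is $e=(\chi,\mu^2)^T$. On $r\ge L$, consider the integral equations

$$y(r)=\varepsilon e^{-\chi(r-L)}e+\int_L^re^{-\chi(r-z)}\Pi_-By\,dz-\int_r^\infty e^{\chi(r-z)}\Pi_+By\,dz,$$

$$(m,\sigma)(r)=(M,1)-\int_r^\infty P\,dz .$$

Use the norm

$$\sup e^{\chi(r-L)/2}|y|+\sup|m-M|+\sup|\sigma-1| .$$

On a ball of radius $\varepsilon_1$ in this norm, the right-hand sides have Lipschitz constant $O(L^{-1}+\varepsilon_1)$. For $L$ large, $\varepsilon_1$ small and $\varepsilon$ small compared with $\varepsilon_1$, they define a contraction of the ball.

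The fixed point is continuous in $\varepsilon$, decays exponentially, and is Schwarzschild at $\varepsilon=0$. It satisfies

$$y(L)=\varepsilon\,[\,e+O(L^{-1}+\varepsilon_1)\,].$$

Both components of $e$ are positive, which gives (17). Distinct amplitudes give distinct solutions, since $\Pi_-y(L)=\varepsilon e$.
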